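\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}
\hypersetup{colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bG}{\mathbf{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}

\title[Arithmeticity of approximate lattices]{A Short Proof of the Arithmeticity of Approximate Lattices in Higher Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Machado's theorem on $\star$-approximate lattices in higher-rank semi-simple groups. A vector of least norm in a weak orbit closure reduces it to classical theorems about lattices.
\end{abstract}

\maketitle
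\tableofcontents

\section{Introduction}

A subset $\Lambda$ of a group is an \emph{approximate subgroup} if $e\in\Lambda=\Lambda^{-1}$ and finitely many left translates of $\Lambda$ cover $\Lambda^2$ \cite{Tao}. Lattices in products supply discrete examples. Given a lattice in $G\times H$, keep those of its points whose second coordinate lies in a fixed relatively compact symmetric neighbourhood of the identity, and project them to $G$. The result is called a \emph{model set}. Meyer \cite{Meyer} showed that, up to commensurability, this accounts for all uniformly discrete and relatively dense approximate subgroups of $\mathbb{R}^n$. Bj\"orklund and Hartnick \cite{BH} asked what happens in non-commutative groups.

Machado answered their question in higher rank, and showed that $H$ can then be taken semi-simple. His result concerns \emph{$\star$-approximate lattices}, which are the uniformly discrete approximate subgroups having finite co-volume in a dynamical sense (Definition \ref{def:star}). They include the strong approximate lattices of \cite{BH}.

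\begin{theorem}[{\cite[Thm.~2]{M1}}]\label{thm:main}
Let $A$ be a finite set. For $\alpha\in A$, let $k_\alpha$ be a local field of characteristic $0$ and $\mathbb{G}_\alpha$ a connected almost $k_\alpha$-simple group of $k_\alpha$-rank at least $2$. Let $\Lambda$ be a $\star$-approximate lattice in $G_A=\prod_{\alpha\in A}\mathbb{G}_\alpha(k_\alpha)$.

Then there exist a finite product $H_B=\prod_{\beta\in B}\mathbb{H}_\beta(k_\beta)$, with each $\mathbb{H}_\beta$ absolutely almost simple over a local field $k_\beta$ of characteristic $0$, compact symmetric neighbourhoods of the identity $U_\beta\subset\mathbb{H}_\beta(k_\beta)$, and a lattice $\widehat\Gamma\subset G_A\times H_B$ such that, if $p_A$ denotes the projection to $G_A$:
\begin{enumerate}
\item $\widehat\Gamma\cap H_B=\{e\}$ and $p_A(\widehat\Gamma)=\langle\Lambda\rangle$;
\item the set $p_A\bigl(\widehat\Gamma\cap(G_A\times\prod_{\beta\in B}U_\beta)\bigr)$ contains $\Lambda$ and is commensurable with it.
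\end{enumerate}
\end{theorem}

Our purpose is to prove Theorem \ref{thm:main} in a few pages, without quoting any result about approximate subgroups. The first step has nothing to do with algebraic groups.

\begin{theorem}\label{thm:model}
Let $\Lambda$ be a $\star$-approximate lattice in a unimodular locally compact second countable group $G$. There is a homomorphism $\tau\colon\langle\Lambda\rangle\to H$, with dense image in a locally compact second countable group, such that the graph of $\tau$ is a lattice in $G\times H$, the set $\tau(\Lambda)$ is relatively compact, and $\tau^{-1}(W)\subset\Lambda^4$ for some neighbourhood $W$ of the identity.
\end{theorem}

Three earlier approaches should be mentioned. The proof in \cite{M1} studies cocycles over the hull of $\Lambda$. It deduces superrigidity for $\Lambda$ from cocycle superrigidity, develops property (T) for approximate subgroups to obtain finite generation, and then analyses the embeddings of the trace field. Hrushovski \cite[Thm.~7.4]{Hru} independently classified approximate lattices in semi-simple groups of any rank, using his quasi-model theorem and Margulis' arithmeticity theorem. Krupi\'nski and Pillay \cite{KP} later constructed quasi-models by means of Ellis groups. Finally, and closest to this paper, Machado \cite[Thm.~1.1(1)]{M3} proved that $\Lambda^8$ contains a model set for every $\star$-approximate lattice $\Lambda$. So only the exponent and the proof of Theorem \ref{thm:model} are new. He combines a transverse measure with a version for actions of the combinatorial argument of Sanders and Massicot--Wagner \cite{San,MW,HKP}. That method produces a descending sequence of commensurable approximate subgroups, from which $H$ is then assembled.

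We also start from the transverse measure, but obtain $H$ in one step. The group $\langle\Lambda\rangle$ acts unitarily on the $L^2$-space of this measure. Take a vector $\eta$ of least norm in the weak closure of the $\Lambda$-orbit of a suitable indicator function. Since $\Lambda^2$ is covered by finitely many translates of $\Lambda$, no weak limit of $\Lambda$-translates of $\eta$ can be shorter than $\eta$. Weak limits are therefore strong limits, and the closure of $\langle\Lambda\rangle$ in the unitary group of the span of the orbit of $\eta$ is locally compact. This is Proposition \ref{prop:hilbert}, our main simplification, which we have not found in the literature. Vectors whose norm survives weak limits are familiar from the Jacobs--de Leeuw--Glicksberg theory \cite{dLG}. The passage from one precompact orbit to a precompact set of operators appears in \cite[\S4.1]{M1}, and in abelian groups $H$ was built from almost periods by Baake and Moody \cite{BM}.

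The second step replaces $H$ by an algebraic group. Its outline is known: pass to a Lie quotient, apply Margulis' theorem, compute a commensurator, and use strong approximation. See \cite[\S7]{Hru}, \cite{M2}, and the work of Caprace--Monod \cite[\S5]{CM} and Bader--Furman--Sauer \cite{BFS} on lattices in products. We give a direct argument from the six classical theorems stated in Subsection \ref{sub:tools}. It is short because we discard $H$ as soon as $\Lambda$ has been placed in a group of rational points. The totally disconnected part of $H$ never has to be identified, and no finite generation or irreducibility of $\langle\Lambda\rangle$ is needed.

\section{$\star$-Approximate Lattices}

\subsection{Definition and First Properties}

Locally compact groups are assumed Hausdorff and second countable. For subsets $X,Y$ of a group, write $X\prec Y$ if $X\subset FY$ for some finite set $F$. If $X$ and $Y$ lie in a subgroup, then $F$ can be chosen in that subgroup. We call $X$ and $Y$ \emph{commensurable}, and write $X\asymp Y$, if $X\prec Y$ and $Y\prec X$. An approximate subgroup satisfies $\Lambda^n\prec\Lambda$ for all $n$. We always write $\Gamma=\langle\Lambda\rangle$.

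An approximate subgroup $\Lambda$ of a locally compact group $G$ is \emph{uniformly discrete} if $e$ is isolated in $\Lambda^2$. In that case $\Lambda$, and hence each $\Lambda^n$, meets compact sets in finite sets, and $\Gamma$ is countable. The \emph{extended hull} of $\Lambda$ is
\[
\Omega_\Lambda=\{X\subset G\text{ closed}: X^{-1}X\subset\Lambda^2\}.
\]
It carries the action of $G$ by left translation and the Chabauty--Fell topology, generated by the conditions ``$X$ meets a given open set'' and ``$X$ misses a given compact set''. It is compact and metrizable.

\begin{definition}[\cite{M1}]\label{def:star}
A uniformly discrete approximate subgroup $\Lambda\subset G$ is a \emph{$\star$-approximate lattice} if $\Omega_\Lambda$ carries a $G$-invariant Borel probability measure $\nu$ with $\nu(\{\emptyset\})=0$.
\end{definition}

We will use the following standard covering argument several times.

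\begin{lemma}\label{lem:cover}
Let $\tau\colon\Delta\to H$ be a homomorphism to a locally compact group, and let $\Delta'\subset\Delta$ be a subgroup of finite index. If $C\subset H$ is relatively compact and $W\subset H$ is a neighbourhood of the identity, then $\tau^{-1}(C)\prec\Delta'\cap\tau^{-1}(W)$.
\end{lemma}

\begin{proof}
Choose a non-empty open set $V$ with $V^{-1}V\subset W$. Finitely many sets of the form $\delta\Delta'\cap\tau^{-1}(hV)$ cover $\tau^{-1}(C)$. If such a set contains $x$, it is contained in $x(\Delta'\cap\tau^{-1}(W))$.
\end{proof}

\begin{definition}
A \emph{model} of $\Lambda$ is a homomorphism $\tau\colon\Gamma\to H$ to a locally compact group such that $\tau(\Lambda)$ is relatively compact and $\tau^{-1}(W)\prec\Lambda$ for some neighbourhood $W$ of the identity.
\end{definition}

Up to commensurability, these are the good models of \cite{M2}. By Lemma \ref{lem:cover}, a model satisfies
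\begin{equation}\label{eq:window}
\Lambda\asymp\tau^{-1}(W)\quad\text{for every compact neighbourhood $W$ of the identity.}
\end{equation}

\subsection{The Transverse Measure}

In this subsection $G$ is unimodular with Haar measure $\mu$, and $\Lambda$, $\nu$ are as in Definition \ref{def:star}. The next lemma is the usual construction of a transverse measure (compare \cite{BHK,M3}), written so that the whole of $\Gamma$ acts.

\begin{lemma}\label{lem:transverse}
There are a measure space $(Y,m)$ with a measure-preserving action of $\Gamma$, and a measurable set $T\subset Y$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $m(T)>0$ and $m(\Lambda T)<\infty$;
\item $\gamma T\cap T=\emptyset$ for all $\gamma\in\Gamma\setminus\Lambda^2$;
\item $\int|X\cap D|\,d\nu(X)=m(T)\mu(D)$ for every Borel set $D\subset G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y\subset\{0,1\}^\Gamma$ be the Borel set of non-empty subsets $P\subset\Gamma$ with $P^{-1}P\subset\Lambda^2$, on which $\Gamma$ acts by left translation. Put $T=\{P\in Y:e\in P\}$. Then $\gamma T=\{P\in Y:\gamma\in P\}$. This gives (b), and shows that $Y=\bigcup_n\Lambda^nT$.

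For Borel sets $D\subset G$ and $E\subset Y$, define
\[
M(D,E)=\int_{\Omega_\Lambda}\bigl|\{g\in D: g^{-1}X\in E\}\bigr|\,d\nu(X).
\]
Note that $g^{-1}X\in Y$ exactly when $g$ lies in the countable set $X\Gamma$, and that each condition $g\gamma\in X$ is closed in $(X,g)$. The integrand thus counts the fibres of a Borel set with countable fibres, so it is Borel. The function $M$ is a measure in each variable, and it is left-invariant in $D$ because $\nu$ is invariant.

Suppose that $E\subset\Lambda^nT$. Every $g$ counted in the integrand lies in $X\Lambda^n$, so the integrand is at most $|D^{-1}D\cap\Lambda^{2n+2}|$. Hence $M(\cdot,E)$ is finite on compact sets. By uniqueness of Haar measure,
\[
M(D,E)=m(E)\mu(D)\quad\text{with } m(E)<\infty.
\]
By monotone convergence the same formula defines a measure $m$ on all of $Y$. We have $M(D,\gamma E)=M(D\gamma,E)$, so $m$ is $\Gamma$-invariant by unimodularity. Since $g^{-1}X\in T$ if and only if $g\in X$, we obtain (c). Finally, (c) with $D=G$ gives $m(T)>0$, because $\nu(\{\emptyset\})=0$.
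\end{proof}

The following argument is taken from \cite[\S2.2]{M1}.

\begin{lemma}\label{lem:lattice}
If $\tau\colon\Gamma\to H$ is a model of $\Lambda$ with dense image, then its graph $\widehat\Gamma$ is a lattice in $G\times H$.
\end{lemma}

\begin{proof}
Let $W\subset H$ be a compact neighbourhood of the identity. By \eqref{eq:window}, $\tau^{-1}(W)$ meets compact subsets of $G$ in finite sets. So $\widehat\Gamma$ is discrete.

Choose an open set $V\subset G$ with $V^{-1}V\cap\Lambda^2=\{e\}$, and write $G=\bigcup_{n\ge0}g_nV$. Put $D_n=g_nV\setminus\bigcup_{j<n}D_j\Lambda^2$ and $D=\bigcup_nD_n$. Then $D\Lambda^2=G$ and $D^{-1}D\cap\Lambda^2=\{e\}$. Every $X\in\Omega_\Lambda$ meets $D$ at most once, so $\mu(D)<\infty$ by Lemma \ref{lem:transverse}.

Given $(g,h)\in G\times H$, choose $\gamma\in\Gamma$ with $h\tau(\gamma)\in W$, and then $\lambda\in\Lambda^2$ with $g\gamma\lambda\in D$. This shows that the right $\widehat\Gamma$-translates of $D\times W\overline{\tau(\Lambda^2)}$ cover $G\times H$. Hence $\widehat\Gamma$ has a Borel fundamental domain of finite right Haar measure. Its left translates are also fundamental domains and so have the same measure. Thus $G\times H$ is unimodular and $\widehat\Gamma$ is a lattice.
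\end{proof}

\section{Models from Unitary Representations}

We come to the main point of the paper.

\begin{proposition}\label{prop:hilbert}
Let $\Lambda$ be an approximate subgroup generating a countable group $\Gamma$. Suppose that $\Gamma$ has a measure-preserving action on $(Y,m)$, and that $T\subset Y$ satisfies \textup{(a)} and \textup{(b)} of Lemma \ref{lem:transverse}. Then $\Lambda$ has a model $\tau\colon\Gamma\to H$ with dense image such that $\tau^{-1}(W)\subset\Lambda^4$ for some neighbourhood $W$ of the identity.
\end{proposition}

\begin{proof}
Let $\pi$ be the unitary representation of $\Gamma$ on $L^2(Y,m)$. Let $C$ be the weak closure of the bounded set $\pi(\Lambda)\one_T=\{\one_{\lambda T}:\lambda\in\Lambda\}$. Every $f\in C$ vanishes outside $\Lambda T$ and satisfies $\langle f,\one_{\Lambda T}\rangle=m(T)$; in particular $f\neq0$. As $C$ is weakly compact and the norm is weakly lower semi-continuous, $C$ contains a vector $\eta\ne0$ of least norm.

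We claim that $\pi(\Lambda^n)\eta$ is relatively compact in norm for every $n$. Choose a finite set $F\subset\Gamma$ with $\Lambda^{n+1}\subset F\Lambda$. The set $\pi(F)C$ is weakly compact and contains $\pi(\Lambda^n)\pi(\Lambda)\one_T$, so it contains $\pi(\Lambda^n)C$. Any sequence in $\pi(\Lambda^n)\eta$ therefore has a subsequence $(\eta_j)$ converging weakly to some $\zeta\in\pi(F)C$. By minimality, $\|\zeta\|\ge\|\eta\|=\|\eta_j\|$. Hence
\[
\lim_j\|\eta_j-\zeta\|^2=\|\eta\|^2-\|\zeta\|^2\le0,
\]
which proves the claim.

Let $\cH$ be the closed span of the countable set $\pi(\Gamma)\eta$. Its unitary group $U(\cH)$ is a Polish group in the strong operator topology. Let $\tau(\gamma)$ be the restriction of $\pi(\gamma)$ to $\cH$, and let $H$ be the closure of $\tau(\Gamma)$ in $U(\cH)$. By the claim and a diagonal argument, any sequence in $\tau(\Lambda^4)$ has a subsequence $(u_j)$ such that $u_j$ and $u_j^{-1}$ converge on each vector of $\pi(\Gamma)\eta$, and hence strongly on $\cH$. The two limits are mutually inverse isometries. So $\tau(\Lambda^4)$ is relatively compact in $H$.

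The set $W=\{h\in H:\langle h\eta,\eta\rangle\ne0\}$ is an open neighbourhood of the identity. If $\tau(\gamma)\in W$, then $\gamma\Lambda T$ meets $\Lambda T$, because $\eta$ vanishes outside $\Lambda T$. By (b), this forces $\gamma\in\Lambda\Lambda^2\Lambda$. Thus $\tau^{-1}(W)\subset\Lambda^4$. By density, $W$ lies in the compact set $\overline{\tau(\Lambda^4)}$, so $H$ is locally compact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:model}]
Apply Lemma \ref{lem:transverse}, Proposition \ref{prop:hilbert} and Lemma \ref{lem:lattice} in turn.
\end{proof}

\section{Arithmeticity}

\subsection{Classical Results}\label{sub:tools}

By a \emph{simple local group} we mean a group $\mathbb{M}(l)$, where $l$ is a local field of characteristic $0$ and $\mathbb{M}$ is a connected, absolutely simple, adjoint, isotropic $l$-group. Its \emph{rank} is the $l$-rank of $\mathbb{M}$. A lattice in a finite product of such groups is \emph{irreducible} if it is not commensurable with a product of lattices in two complementary proper subproducts.

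The following notation lets us treat several number fields at once. Suppose that $K_1,\dots,K_r$ are number fields and that $\bG_i\subset\mathrm{GL}_{n_i}$ is a connected absolutely simple adjoint $K_i$-group. Put $\bG(K)=\prod_i\bG_i(K_i)$, and let $\cV$ be the disjoint union of the sets of places of the $K_i$. For a place $v$ of $K_i$, put $G_v=\bG_i(K_{i,v})$. If $v$ is finite, let $C_v\subset G_v$ be the compact open subgroup of integral points. For a finite set $S\subset\cV$, put $G_S=\prod_{v\in S}G_v$, and let $G^S$ be the restricted product of the remaining $G_v$ with respect to the $C_v$. The group $\bG(K)$ maps diagonally to both. Let $\bG(\cO_S)\subset\bG(K)$ be the subgroup of elements that are integral at all finite places outside $S$.

Apart from basic facts on Lie groups and algebraic groups, we use the following theorems.

\begin{enumerate}[label=(F\arabic*),leftmargin=*,itemsep=3pt]
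\item\label{F:GY} \emph{Gleason--Yamabe} \cite[\S4.6]{MZ}. If $H$ is locally compact and $H/H^\circ$ is compact, then the quotient of $H$ by some compact normal subgroup is a Lie group.

\item\label{F:Aus} \emph{Auslander} \cite[Thm.~8.24]{Rag}. Let $R$ be a closed connected soluble normal subgroup of a Lie group $J$. The closure of the image in $J/R$ of a discrete subgroup of $J$ has soluble identity component.

\item\label{F:BD} \emph{Borel--Wang} \cite[\S\S II.2, II.4]{Mar}. A closed subgroup of finite co-volume in a simple local group $\mathbb{M}(l)$ is Zariski-dense in $\mathbb{M}$. In particular, a lattice in $\mathbb{M}(l)\times J$, with $J$ locally compact, has Zariski-dense projection to $\mathbb{M}$.

\item\label{F:Mar} \emph{Margulis} \cite[IX.1.3--1.6 and Thm.~IX.1.11]{Mar}. Let $\Delta$ be an irreducible lattice in a finite product $M$ of simple local groups whose ranks add up to at least $2$. Then there are data as above with $r=1$, a finite set $S\subset\cV$ with $G_v$ compact for all Archimedean $v\notin S$, and a factor-by-factor topological isomorphism $M\cong G_S$ under which $\Delta$ is commensurable with $\bG(\cO_S)$.

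\item\label{F:SA} \emph{Strong approximation} \cite[Thm.~7.12]{PR}. Let $\widetilde\bG_i$ be the simply connected cover of $\bG_i$, and define $\widetilde\bG(K)$, $\widetilde G_S$, $\widetilde G^S$ as above. If for each $i$ the finite set $S$ contains a place of $K_i$ at which $\bG_i$ is isotropic, then $\widetilde\bG(K)$ is dense in $\widetilde G^S$.

\item\label{F:Tits} \emph{Tits} \cite[I.1.5.6, I.2.3.1]{Mar}, \cite[Thm.~(T)]{Pra}. A simple local group $M$ has an open normal subgroup $M^+$ of finite index which is contained in every open non-compact subgroup of $M$, and in every non-trivial subgroup of $M$ normalised by $M^+$.
\end{enumerate}

\subsection{The Lie Part of a Model}

The next lemma is a variant of the classical application of Auslander's theorem to radicals \cite[Ch.~VIII]{Rag}.

\begin{lemma}\label{lem:semisimple}
Let $G$ be a finite product of simple local groups, and let $L$ be a connected Lie group with no non-trivial compact normal subgroup. If $G\times L$ contains a lattice $\Delta$ with $\Delta\cap L=\{e\}$, then $L$ is semi-simple with trivial centre.
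\end{lemma}

\begin{proof}
Let $N$ be either the centre or the soluble radical of $L$. It suffices to show that $N$ is compact. For a neighbourhood $U$ of the identity in $G\times L$, put $\Delta_U=\langle\Delta\cap UN\rangle$.

We first check that $\Delta_U$ is soluble for small $U$. If $N$ is the centre, a commutator of two elements of $UN$ is a commutator of two elements of $U$. As $\Delta$ is discrete, $\Delta_U$ is abelian for small $U$. If $N$ is the radical, write $G=G_\infty\times G_f$, separating the Archimedean factors from the others. Choose a compact open subgroup $C\subset G_f$ with $\Delta\cap C=\{e\}$. Then $\Delta'=\Delta\cap(G_\infty\times C\times L)$ projects injectively onto a discrete subgroup of the Lie group $G_\infty\times L$. Let $Q$ be the closure of its image in $G_\infty\times L/N$. The group $Q^\circ$ is open in $Q$, and it is soluble by \ref{F:Aus}. For small $U$, the group $\Delta_U$ lies in the preimage of $Q^\circ$ in $\Delta'$, which is soluble.

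Now fix a factor $\mathbb{M}(l)$ of $G$, and let $\mathbb{S}_U\subset\mathbb{M}$ be the Zariski closure of the projection of $\Delta_U$. By the descending chain condition, $\mathbb{S}=\bigcap_U\mathbb{S}_U$ equals $\mathbb{S}_U$ for all small $U$, so it is soluble. It is normalised by the projection of $\Delta$, since $\delta\Delta_U\delta^{-1}=\Delta_{\delta U\delta^{-1}}$ for $\delta\in\Delta$. By \ref{F:BD} it is normal in $\mathbb{M}$, hence trivial. This holds for every factor, so $\Delta_U\subset\Delta\cap L=\{e\}$ for some $U$.

Take a compact neighbourhood $V$ of the identity with $V^{-1}V\subset U$. Then $(NV)^{-1}NV\subset UN$, so $NV$ injects into $(G\times L)/\Delta$ and has finite Haar measure. If $N$ were not compact, $NV$ would contain infinitely many disjoint left translates of $V$. So $N$ is compact.
\end{proof}

\subsection{Rational Points}

In this subsection $G=\prod_{\alpha\in A}G_\alpha$ is a finite product of simple local groups of rank at least $2$, and $\Lambda\subset G$ is a $\star$-approximate lattice.

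\begin{proposition}\label{prop:rational}
There are data $(K_i,\bG_i)_{1\le i\le r}$ as in Subsection \ref{sub:tools}, and identifications of $A$ with a subset of $\cV$ and of each $G_\alpha$ with the corresponding $G_v$, such that:
\begin{enumerate}
\item $A$ contains a place of each $K_i$, so that $\bG(K)$ is a subgroup of $G$;
\item $\Gamma\subset\bG(K)$;
\item if $\iota\colon\bG(K)\to G^A$ is the diagonal map, then $\Lambda\asymp\iota^{-1}(U)$ for every compact neighbourhood $U$ of the identity in $G^A$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tau\colon\Gamma\to H$ be given by Theorem \ref{thm:model}. The totally disconnected group $H/H^\circ$ has a compact open subgroup; let $H_1\subset H$ be its preimage. By \ref{F:GY}, after replacing $H_1$ by an open subgroup of finite index, we have a quotient map $H_1\to L$ with compact kernel onto a connected Lie group. Dividing $L$ by its largest compact normal subgroup, we may assume that it has no non-trivial one.

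Put $\Gamma_1=\tau^{-1}(H_1)$, and let $\tau_1\colon\Gamma_1\to L$ be the induced map. Any two compact open subgroups of $H/H^\circ$ are commensurable, so $\Gamma$ commensurates $\Gamma_1$. Since $H_1$ is open and $H_1\to L$ has compact kernel, the graph $\Delta$ of $\tau_1$ is a lattice in $G\times L$. For the same reason, \eqref{eq:window} gives $\Lambda\asymp\tau_1^{-1}(W)$, where $W\subset L$ is a compact neighbourhood of the identity.

By Lemma \ref{lem:semisimple}, $L$ is a product of non-compact centreless simple Lie groups. It is therefore the identity component, of finite index, of a finite product $L'$ of Archimedean simple local groups. By induction on the number of factors, the lattice $\Delta\subset G\times L'$ is commensurable with a product of irreducible lattices in subproducts. These lattices are infinite and $\Delta\cap L'=\{e\}$, so each subproduct contains a factor of $G$. Thus \ref{F:Mar} applies to each of them.

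We obtain data $(K_i,\bG_i)$ satisfying (1), and a finite set $S=A\sqcup A'\subset\cV$, such that $G=G_A$, $L'=G_{A'}$, and $\Delta$ is commensurable with the diagonal image of $\Sigma=\bG(\cO_S)$. In other words, there is a subgroup $\Gamma_2$, of finite index in both $\Gamma_1$ and $\Sigma$, on which $\tau_1$ agrees with the diagonal map to $G_{A'}$.

To prove (2), let $\gamma=(\gamma_v)_{v\in A}\in\Gamma$. It commensurates $\Sigma$, so $\gamma\Sigma'\gamma^{-1}\subset\Sigma$ for some subgroup $\Sigma'\subset\Sigma$ of finite index. The projection $\Sigma'_i\subset\bG_i(K_i)$ of $\Sigma'$ is Zariski-dense in $\bG_i$ by \ref{F:BD}. If $v\in A$ is a place of $K_i$, conjugation by $\gamma_v$ maps this dense set of $K_i$-points to $K_i$-points. It is therefore defined over $K_i$, and $\gamma_v\in\bG_i(K_i)$ because $\bG_i$ is adjoint. If $w\in A$ is another place of $K_i$, then $\gamma_v$ and $\gamma_w$ induce the same map on $\Sigma'_i$, so they are equal. Hence $\gamma\in\bG(K)$.

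To prove (3), let $C\subset G^S$ be the product of the $C_v$ for finite $v\notin S$ and of the compact groups $G_v$ for Archimedean $v\notin S$. Then $W\times C$ is a compact neighbourhood of the identity in $G^A=G_{A'}\times G^S$, and $\iota^{-1}(W\times C)$ is the set of elements of $\Sigma$ whose image in $G_{A'}$ lies in $W$. Lemma \ref{lem:cover}, applied to $\Gamma_2\subset\Gamma_1$ and to $\Gamma_2\subset\Sigma$, gives
\[
\Lambda\asymp\tau_1^{-1}(W)\asymp\Gamma_2\cap\tau_1^{-1}(W)\asymp\iota^{-1}(W\times C).
\]
By the same lemma, $W\times C$ may be replaced by any $U$ as in (3).
\end{proof}

From now on the group $H$ plays no role.

\begin{proposition}\label{prop:algebraic}
There is a model $\sigma$ of $\Lambda$ whose target is a finite product of simple local groups, and such that $\overline{\sigma(\Gamma)}$ is open and of finite index in this product.
\end{proposition}

\begin{proof}
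Keep the notation of Proposition \ref{prop:rational}. By (2) and (3), $\iota(\Lambda)$ is relatively compact in $G^A$. So for all but finitely many $v$ the image of $\Lambda$ in $G_v$, and hence that of $\Gamma$, lies in the subgroup $C_v$. It follows that
\[
B=\{v\in\cV\setminus A:\text{the image of $\Gamma$ in $G_v$ is not relatively compact}\}
\]
is finite, and that $\Gamma$ has relatively compact image in $G^{A\cup B}$. For $v\in B$ the group $G_v$ is non-compact, so it is a simple local group.

Let $\sigma\colon\Gamma\to G_B$ be the diagonal map. Then $\sigma(\Lambda)$ is relatively compact. If $W\subset G_B$ is compact, then $\sigma^{-1}(W)$ has relatively compact image in $G^A=G_B\times G^{A\cup B}$, so $\sigma^{-1}(W)\prec\Lambda$ by (3). Thus $\sigma$ is a model.

We show that $P=\overline{\sigma(\Gamma)}$ is open. By \ref{F:SA}, the closure of $\iota(\bG(K))$ contains the image of $\widetilde G^A$. In particular it contains $O\times\{e\}$, where $O$ is the image of $\widetilde G_B$ in $G_B$. The group $O$ is open, as we are in characteristic $0$. Hence, for $U$ as in (3), the closure of the image of $\iota^{-1}(U)$ in $G_B$ is a neighbourhood of the identity. Since $\iota^{-1}(U)\prec\Gamma$, finitely many cosets of the closed subgroup $P$ cover this neighbourhood. So $P$ is open.

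For $v\in B$, the projection of $P$ to $G_v$ is open and non-compact, so it contains $G_v^+$ by \ref{F:Tits}. This projection normalises the subgroup $P\cap G_v$, which is open and therefore non-trivial. By \ref{F:Tits} again, $G_v^+\subset P$. Thus $P$ contains $\prod_{v\in B}G_v^+$, which has finite index in $G_B$.
\end{proof}

\subsection{Proof of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The adjoint group of $\mathbb{G}_\alpha$ is the Weil restriction of an absolutely simple adjoint group of the same rank over a finite extension of $k_\alpha$. We thus have a continuous homomorphism $q\colon G_A\to G$, with finite kernel and open image of finite index, where $G$ is a product of simple local groups of rank at least $2$ \cite[\S\S I.1.7, I.2.3]{Mar}.

As $q$ is proper, $q(\Lambda)$ is a uniformly discrete approximate subgroup, and $X\mapsto q(X)$ is a continuous equivariant map $\Omega_\Lambda\to\Omega_{q(\Lambda)}$. Push $\nu$ forward and average over $G/q(G_A)$. The resulting measure shows that $q(\Lambda)$ is a $\star$-approximate lattice in $G$.

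Let $\sigma_0\colon q(\Gamma)\to H_B$ be the model of $q(\Lambda)$ given by Proposition \ref{prop:algebraic}. Since $\ker q$ is finite, $\sigma=\sigma_0\circ q|_\Gamma$ is a model of $\Lambda$, with the same image. The group $G_A$ is unimodular, so by Lemma \ref{lem:lattice} the graph $\widehat\Gamma$ of $\sigma$ is a lattice in $G_A\times\overline{\sigma(\Gamma)}$. This subgroup is open and of finite index in $G_A\times H_B$, so $\widehat\Gamma$ is a lattice in $G_A\times H_B$. It satisfies (1) because it is a graph over $\Gamma$.

Finally, in each factor of $H_B$ choose a compact symmetric neighbourhood $U_\beta$ of the identity containing the projection of $\sigma(\Lambda)$. The set in (2) is $\sigma^{-1}(\prod_\beta U_\beta)$. It contains $\Lambda$, and is commensurable with $\Lambda$ by \eqref{eq:window}.
\end{proof}

\section{Further Discussion}

Proposition \ref{prop:rational} describes $\Lambda$ explicitly in the adjoint case. Up to commensurability, it is the set of rational points that lie in a fixed compact neighbourhood of the identity in the adeles away from $A$. When $A$ is a single real place, these are the matrices of algebraic integers whose conjugates at the other places are bounded. This is the description by Pisot numbers found in \cite[Thm.~1]{M1}.

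The rank hypothesis was used only to make the factors isotropic and to apply \ref{F:Mar}. The invariant measure, on the other hand, is essential to Theorem \ref{thm:model}: Hrushovski \cite[\S7.9]{Hru} constructed a discrete approximate subgroup of finite co-volume, in his weaker sense, that has no model. Our argument does not recover his classification of this larger class in semi-simple groups.

\begin{thebibliography}{99}

\bibitem{BM} M.~Baake and R.~V.~Moody, \emph{Weighted Dirac combs with pure point diffraction}, J. Reine Angew. Math. \textbf{573} (2004).

\bibitem{BFS} U.~Bader, A.~Furman and R.~Sauer, \emph{An adelic arithmeticity theorem for lattices in products}, Math. Z. \textbf{293} (2019); arXiv:1705.08158.

\bibitem{BH} M.~Bj\"orklund and T.~Hartnick, \emph{Approximate lattices}, Duke Math. J. \textbf{167} (2018); arXiv:1612.09246.

\bibitem{BHK} M.~Bj\"orklund, T.~Hartnick and Y.~Karasik, \emph{Intersection spaces and multiple transverse recurrence}, arXiv:2108.09064.

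\bibitem{CM} P.-E.~Caprace and N.~Monod, \emph{Isometry groups of non-positively curved spaces: discrete subgroups}, J. Topol. \textbf{2} (2009); arXiv:0901.1022.

\bibitem{dLG} K.~de Leeuw and I.~Glicksberg, \emph{Applications of almost periodic compactifications}, Acta Math. \textbf{105} (1961).

\bibitem{Hru} E.~Hrushovski, \emph{Beyond the Lascar group}, arXiv:2011.12009.

\bibitem{HKP} E.~Hrushovski, K.~Krupi\'nski and A.~Pillay, \emph{Amenability, connected components, and definable actions}, arXiv:1901.02859.

\bibitem{KP} K.~Krupi\'nski and A.~Pillay, \emph{Generalized locally compact models for approximate groups}, arXiv:2310.20683.

\bibitem{M1} S.~Machado, \emph{Approximate lattices in higher-rank semi-simple groups}, arXiv:2011.01835.

\bibitem{M2} S.~Machado, \emph{Closed approximate subgroups: compactness, amenability and approximate lattices}, arXiv:2011.01829.

\bibitem{M3} S.~Machado, \emph{The definitions of approximate lattices}, arXiv:2310.10256.

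\bibitem{Mar} G.~A.~Margulis, \emph{Discrete Subgroups of Semisimple Lie Groups}, Springer, 1991.

\bibitem{MW} J.-C.~Massicot and F.~O.~Wagner, \emph{Approximate subgroups}, J. \'Ec. polytech. Math. \textbf{2} (2015); arXiv:1406.6007.

\bibitem{Meyer} Y.~Meyer, \emph{Algebraic Numbers and Harmonic Analysis}, North-Holland, 1972.

\bibitem{MZ} D.~Montgomery and L.~Zippin, \emph{Topological Transformation Groups}, Interscience, 1955.

\bibitem{PR} V.~Platonov and A.~Rapinchuk, \emph{Algebraic Groups and Number Theory}, Academic Press, 1994.

\bibitem{Pra} G.~Prasad, \emph{Elementary proof of a theorem of Bruhat--Tits--Rousseau and of a theorem of Tits}, Bull. Soc. Math. France \textbf{110} (1982).

\bibitem{Rag} M.~S.~Raghunathan, \emph{Discrete Subgroups of Lie Groups}, Springer, 1972.

\bibitem{San} T.~Sanders, \emph{On a nonabelian Balog--Szemer\'edi-type lemma}, J. Aust. Math. Soc. \textbf{89} (2010).

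\bibitem{Tao} T.~Tao, \emph{Product set estimates for non-commutative groups}, Combinatorica \textbf{28} (2008).

\end{thebibliography}

\end{document}
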